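\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\cal F}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}

\begin{document}
\title{\bf On the arrangements of ovals in M-curves\footnote{AMS Classification 14P25, 14H50, 14H20. Keywords: Real Plane Algebraic Curves, M-curves, Curvature.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real amoeba of a smooth plane curve of degree $d$ has total curvature at most $\pi d^2$, and equality forces a single topological type. Every M-curve comes within $O(d)$ of this bound. We prove that M-curves are nevertheless universal: any arrangement of $N$ ovals of depth at most $h$ is part of an M-curve in weak maximal position of degree $O(\sqrt{Nh}\,(\log\log (h+15))^{3/2})$. Apart from the last factor this order is optimal, even among all smooth curves.
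\end{abstract}

\section{Introduction}

Let $A\subset \C P^2$ be a smooth real curve of degree $d$, and $\R A$ its real part. By Harnack's theorem, $\R A$ has at most $g(d)+1$ components, where $g(d)=(d-1)(d-2)/2$. In case of equality $A$ is an {\it M-curve}. The components which bound a disc in $\R P^2$ are the {\it ovals}. Hilbert's sixteenth problem asks how the ovals of an M-curve can be arranged.

Mikhalkin \cite{M} showed that one class of M-curves, the simple Harnack curves, has a single topological type in each degree. Passare and Risler \cite{PR} characterized this class by the maximality of the total curvature of the real amoeba. They hoped for an extension to higher dimension, but the only projective hypersurfaces of dimension $\geq 2$ with this property turned out to be hyperplanes \cite{BMRS}.

We stay in the plane and ask how much of this rigidity survives for arbitrary M-curves, whose curvature is maximal up to a term of order $d$. We prove that any arrangement of $N$ ovals of depth at most $h$ occurs among the ovals of an M-curve of degree at most
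\[ C\sqrt{Nh}\,\big(\log\log(h+15)\big)^{3/2}, \]
where $C$ is an absolute constant (Theorem \ref{main}). Some of these arrangements require a degree of order $\sqrt{Nh}$ in any smooth curve. So, in the worst case, maximality costs at most a power of $\log\log h$. In particular, any fixed arrangement occurs a quadratic number of times in M-curves of arbitrarily large degree.

Without maximality, curves with a quadratic number of ovals in prescribed nests come from patchworking, as in the work of Orevkov and Kharlamov \cite{OK}; see \cite{An} for hypersurfaces. These constructions rely on local modifications, which in general destroy maximality. The maximal curves given by primitive patchworking were described by Haas (\cite{H}, see also \cite{BBR}). Their nests are tied to the boundary of the Newton polygon, and the direct way of prescribing $N$ ovals uses a side of length at least of order $N$.

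Our proof has two steps. We first place the arrangement along the base of a long thin triangle, with signs of the kind used by Haas. This gives a maximal smoothing of a cusp $w^m=x^n$. We then realize any such smoothing, for suitable $n$, in an M-curve of degree $O(\sqrt{mn})$. This second step is a counterpart for M-curves of the theorem of Greuel, Lossen and Shustin \cite{GLS} that a singularity of Milnor number $\mu$ occurs in degree $O(\sqrt{\mu})$. It borrows two classical ideas (see \cite{V}): perturbing a multiple curve, as Wiman did with a double one, and using two disjoint arcs of a base curve in turn, as Brusotti did.

\section{M-curves and Curvature}

Fix three real lines in general position and take them as coordinate axes. Assume that $A$ is transverse to them and avoids their intersection points. The {\it real amoeba} ${\cal A}_{\R A}$ is the image of $\R A\cap(\R^*)^2$ under $(x,y)\mapsto(\log|x|,\log|y|)$. Its curvature $k$ satisfies
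\begin{equation}\label{PRbound}
\int_{{\cal A}_{\R A}}|k|\leq \pi d^2,
\end{equation}
with equality exactly for simple Harnack curves \cite{PR}.

\begin{defi}
Following \cite{PR}, we say that $A$ is in {\it weak maximal position} if, moreover, each axis meets it in $d$ real points.
\end{defi}

\begin{lem}\label{curv}
If $A$ is an M-curve, then $\int_{{\cal A}_{\R A}}|k|\geq \pi(d^2-6d+2)$.
\end{lem}

\begin{proof}
There are at least $g(d)$ ovals. An oval which meets an axis meets it at least twice, so at most $3d/2$ ovals meet the axes. Each of the others gives a closed curve in the real amoeba, of total curvature at least $2\pi$.
\end{proof}

\begin{defi}
An {\it arrangement} is a finite set $\F$ of disjoint ovals in the plane, ordered by the inclusion of their interiors. A totally ordered subset with $h$ elements is a {\it nest of depth $h$}. The {\it depth} of $\F$ is the largest depth of its nests. A curve {\it contains} $\F$ if some of its ovals form an ordered set isomorphic to $\F$.
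\end{defi}

The next lemma is only used to show that our bound has the right order. Its proof is a variant of the polynomial ham sandwich argument.

\begin{lem}\label{lower}
If a smooth curve $A$ of degree $d$ has $r\geq1$ mutually exterior nests of depth $h$, then $d\geq h\sqrt r/75$.
\end{lem}

\begin{proof}
Harnack's bound gives $d\geq\sqrt{2rh}$, which is enough if $h<16$. Assume $h\geq16$ and set $e=\lceil\sqrt{2r}\,\rceil$. Then $2e<d$.

In each nest choose four disjoint closed annuli, each bounded by two ovals of the nest and containing $\lfloor h/4\rfloor$ of them, boundary included. View a real form $G$ of degree $2e$ as a function on $\R P^2$, by restricting it to the unit sphere. For one of our annuli $R$, let
\[ a_R(G)=\sup_{\gamma}\ \min_{\gamma}G, \]
where $\gamma$ runs over the simple closed curves which are not contractible in $R$. The function $a_R(G)-a_R(-G)$ is continuous and odd in $G$. The space of forms has dimension $(2e+1)(e+1)>4r$. By the Borsuk--Ulam theorem there is $G\neq0$ with $a_R(G)=a_R(-G)$ for all the $4r$ annuli.

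Call a nest {\it good} if this common value is $\leq0$ for at least one of its annuli. Then $G$ has a zero on each of the $\lfloor h/4\rfloor$ ovals in that annulus.

If a nest is not good, each of its annuli contains two non-contractible curves on which $G$ has opposite signs. A smooth curve close to $G=0$ then has a non-contractible oval in each of the four annuli, and three of these ovals are non-empty. By Arnold's inequalities (in the strengthened form given in \cite{V}), a smooth curve of degree $2e$ has at most $(e-1)(e-2)+1$ non-empty ovals, and this number is less than $2r$. So at least $r/3$ nests are good.

Since $A$ is irreducible and $2e<d$, B\'ezout's theorem gives
\[ 2ed\geq \frac r3\Big\lfloor \frac h4\Big\rfloor\geq \frac{rh}{15}. \]
It remains to note that $2e\leq5\sqrt r$.
\end{proof}

\section{Maximal smoothings}

Let $m$ be even and $n$ prime to $m$. Let $\Delta$ be the triangle with vertices $(0,0)$, $(n,0)$, $(0,m)$. It has $\delta=(m-1)(n-1)/2$ interior lattice points.

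\begin{defi}
A {\it maximal smoothing of type $(m,n)$} is a real polynomial $f(x,w)$ with Newton polygon $\Delta$ such that $f=0$ is non-singular in $\R^2$ and has $\delta$ ovals.
\end{defi}

\begin{rems}\label{tools}\
\begin{enumerate}
\item The number $\delta$ is the local Harnack bound for the cusp $w^m=x^n$, see \cite{R}.

\item We shall use Viro's theorem \cite{V,IV} in the following form. Take a convex triangulation of $\Delta$ with lattice vertices, and a sign $\sigma(i,j)$ at each vertex. Reflect it in both axes to triangulate a rhombus $\Delta^*$, and extend the signs by
\[ \sigma(-i,j)=(-1)^i\sigma(i,j),\qquad \sigma(i,-j)=(-1)^j\sigma(i,j). \]
Let $\Gamma$ be the piecewise linear curve which separates the two signs in each triangle. Then there is a polynomial $f$ with Newton polygon $\Delta$ and non-singular zero set, such that $(\R^2,\{f=0\})$ is homeomorphic to the interior of $\Delta^*$ with the curve $\Gamma$.

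Call {\it cluster} a connected component of the graph formed by all the vertices and by the edges whose ends have equal signs. The clusters correspond to the components of $\Delta^*\setminus\Gamma$. A cluster which avoids $\partial\Delta^*$ determines an oval, the outer boundary of its component. Distinct clusters determine distinct ovals.

\item Let $\omega(\mu)$ be the number of distinct prime factors of an integer $\mu\geq2$. By a theorem of Iwaniec \cite{I}, there is an absolute constant $C_0$ such that any $C_0\,\omega(\mu)^3$ consecutive integers include one prime to $\mu$.
\end{enumerate}
\end{rems}

From now on we write $\lambda=\log\log(h+15)$, so that $\lambda\geq1$.

\begin{prop}\label{local}
For every $h\geq1$ there are an even integer $m$ with $2h+2\leq m\leq4h+4$ and an integer $K=O(\lambda^3)$ with the following property. Let $\F$ be an arrangement of $N$ ovals of depth at most $h$, and let $n\geq KN$ be prime to $m$. Then some maximal smoothing of type $(m,n)$ contains $\F$.
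\end{prop}

\begin{proof}
a) {\it Heights.} By Mertens' estimate there is an absolute constant $C_1$ such that, for $1\leq k\leq h+1$,
\[ \sum_{i=1}^{2k}\omega(2i)\leq 2k\Big(1+\sum_{p\leq 2k}\frac1p\Big)\leq kC_1\lambda , \]
where $p$ runs over the primes. So at least $k$ of the numbers $2,4,\dots,4k$ satisfy $\omega\leq C_1\lambda$. Let $\mu_1<\mu_2<\cdots$ be the even positive integers with this property. Then $2k\leq\mu_k\leq4k$ for $k\leq h+1$. By Remark \ref{tools}.3 there is an integer $J=O(\lambda^3)$ such that, for each $k$, any $J$ consecutive integers include one prime to $\mu_k$. Set
\[ m=\mu_{h+1},\qquad K=2J+7. \]

b) {\it Triangles.} Turn $\F$ into a tree by adding a root $o$. The parent of an oval is the smallest oval around it, or $o$ if there is none. For an oval $v$, let $N(v)$ be the number of ovals inside $v$, itself included. Let $k(v)\leq N(v)$ be the depth of the arrangement which they form. Put $k(o)=h+1$. Define signs by $s_o=1$, and $s_v=-s_u$ if $u$ is the parent of $v$.

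We attach to each vertex $v$ of the tree a triangle $T_v$ with base $[A_v,B_v]$ on the horizontal axis and apex $q_v=(p_v,\mu_{k(v)})$, starting with $T_o=\Delta$. Each oval $v$ is first allotted an interval of the axis, with integer ends and of length $KN(v)$. The children of $o$ receive consecutive intervals in $[0,n]$.

Suppose that $v$ has received $[a,b]$ and that the triangle of its parent $u$ is constructed. Write $\mu=\mu_{k(v)}$. The interval $I=[a+J,b-J]$ has length
\[ KN(v)-2J\geq7N(v)>\mu+2. \]
The point $q_u$ has height at least $\mu+2$. Therefore the triangle with base $I$ and apex $q_u$ has width greater than $2$ at height $\mu$. We choose in its interior a lattice point $q_v=(p_v,\mu)$ with
\[ (-1)^{p_v}=s_v . \]
We then choose integers $A_v\in\,]a,a+J]$ and $B_v\in[b-J,b[$ such that $A_v-p_v$ and $B_v-p_v$ are prime to $\mu$. Finally we allot consecutive subintervals of $I$ to the children of $v$. They fit, since their total length is $K(N(v)-1)$.

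The two lateral sides of $T_v$ contain no lattice point besides their ends. As $\mu$ is even, $A_v$ and $B_v$ have the parity opposite to that of $p_v$. The triangles of the children of $u$ are pairwise disjoint and avoid the lateral sides of $T_u$. We call {\it zone} $Z_u$ the closure of what remains of $T_u$ when they are removed. Its interior is connected.

c) {\it Triangulation and signs.} We triangulate $\Delta$ by stellar subdivisions, which preserve convexity. Suppose that $T_u$ is a triangle of the current triangulation. Insert the points $A_v$, $B_v$ for all the children $v$ of $u$. Then insert each $q_v$, which is interior to the triangle $A_vB_vq_u$. Now each $T_v$ is a triangle of the triangulation, and we continue down the tree. At the end, insert all the remaining lattice points.

The lateral sides of the $T_v$, $v\neq o$, are never subdivided, so each zone is a union of triangles. All lattice points are vertices, so {\it two adjacent vertices are never congruent modulo $2$}. A lattice point $(i,j)$ with $j$ odd lies in exactly one zone. We set
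\[ \sigma(i,j)=\begin{cases}(-1)^i&\text{if $j$ is even,}\\ s_u&\text{if $j$ is odd and }(i,j)\in Z_u.\end{cases} \]

d) {\it There are $\delta$ ovals.} We associate a cluster with each interior lattice point $q=(i,j)$ of $\Delta$. If $q$ is not an apex, all its neighbours lie in the same zone as $q$.

Suppose that $j$ is odd. In the two left quadrants all the vertices of even height are positive. In one of these quadrants the copy of $q$ is negative. Its neighbours of odd height have an abscissa of the other parity, so they are positive. This copy of $q$ is a cluster by itself.

Suppose that $j$ is even and $q$ is not an apex. In the two right quadrants, the neighbours of even height have the sign opposite to that of $q$. The neighbours of odd height share a common sign, which differs in the two quadrants. Again one copy of $q$ is a cluster by itself.

Suppose finally that $q=q_v$, and let $u$ be the parent of $v$. Denote by a prime the reflection in the horizontal axis. The disc $Q_v=T_v\cup T_v'$ has four vertices on its boundary: $A_v$ and $B_v$, of sign $-s_v$, and $q_v$ and $q_v'$, of sign $s_v$. We have:
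\begin{itemize}
\item[(i)] all the neighbours of $q_v$ in $Z_u$ have sign $-s_v$;
\item[(ii)] all the neighbours of $q_v'$ in $Z_v'$ have sign $-s_v$.
\end{itemize}
Indeed, a neighbour of even height has an abscissa of parity opposite to $p_v$. A neighbour of odd height has sign $s_u=-s_v$ in case (i), and the reflected sign $-s_v$ in case (ii).

So a path of vertices of sign $s_v$ starting at $q_v$ can neither leave $Q_v$ through $q_v$ nor reach another vertex of $\partial Q_v$. The cluster $C_v$ of $q_v$ is thus contained in $Q_v$. Now $Q_v$ contains $q_w$ only if $w=v$ or $w$ is inside $v$. Hence the clusters $C_v$ are pairwise distinct.

We have found $\delta$ distinct clusters which avoid $\partial\Delta^*$. The polynomial given by Viro's theorem is therefore a maximal smoothing.

e) {\it The ovals of the clusters $C_v$ are arranged like $\F$.} If $v$ and $w$ are mutually exterior, the discs $Q_v$ and $Q_w$ are disjoint. So neither of the clusters $C_v$, $C_w$ surrounds the other.

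Let $v$ be a child of an oval $u$. The vertices of $Z_u$ of sign $-s_u$ are all congruent modulo $2$. Every edge of $Z_u$ thus has an end of sign $s_u$. Passing from triangle to triangle, we see that all the vertices of $Z_u$ of sign $s_u$ belong to $C_u$.

By (i) and (ii), the neighbours of $q_v$ in $Z_u$ and the neighbours of $q_v'$ in $Z_v'$ form two paths from $A_v$ to $B_v$, both contained in $C_u$. Seen from $q_v$, the first path sweeps out the angle exterior to $T_v$. The second lies in the lower half-plane. Together they wind once around $q_v$, so $C_u$ surrounds $C_v$.
\end{proof}

\begin{thm}\label{main}
There are absolute constants $C,c>0$ such that, for $1\leq h\leq N$:
\begin{enumerate}
\item Every arrangement of $N$ ovals of depth at most $h$ is contained in an M-curve in weak maximal position of degree at most
\[ C\sqrt{Nh}\,\big(\log\log(h+15)\big)^{3/2}. \]
\item One of these arrangements is contained in no smooth curve of degree less than $c\sqrt{Nh}$.
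\end{enumerate}
\end{thm}

\begin{proof}
For 2., take $r=\lfloor N/h\rfloor\geq N/(2h)$ mutually exterior nests of depth $h$, complete them with empty ovals, and apply Lemma \ref{lower}.

For 1., we use Lemma \ref{global}, which is proved in the next section. Let $m$ and $K$ be given by Proposition \ref{local}. Let $\alpha\geq2$ be the smallest integer such that $n=2m\alpha^2-1$ is at least $KN$. The arrangement is contained in a maximal smoothing of type $(m,n)$. By Lemma \ref{global} with $D=2\alpha$, it is contained in an M-curve in weak maximal position of degree
\[ 2m\alpha\leq 4m+\sqrt{2m(KN+1)}. \]
The bound follows, since $m\leq8h$, $h\leq N$ and $K=O(\lambda^3)$.
\end{proof}

\begin{cor}\label{cor}\
\begin{enumerate}
\item For every arrangement $\F$ there are an integer $m$ and a constant $c_{\F}>0$ such that, for every large multiple $d$ of $m$, some M-curve of degree $d$ contains at least $c_{\F}\,d^2$ mutually exterior copies of $\F$.
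\item For every $h$ there is a constant $C_h$ with the following property. If the ovals of a smooth curve of degree $d$ form an arrangement of depth at most $h$, this arrangement is contained in an M-curve of degree at most $C_hd$.
\end{enumerate}
\end{cor}

\begin{proof}
For 1., apply Proposition \ref{local} and Lemma \ref{global} with $D=d/m$ and $\alpha=\lfloor D/2\rfloor$. The integers $m$ and $K$ depend only on the depth of $\F$, while $n=m\alpha D-1$ has order $d^2$. For 2., apply the theorem with $N\leq d^2/2$.
\end{proof}

\section{On the realization of a maximal smoothing}

It remains to pass from the thin triangle to the projective plane without losing any oval.

\begin{lem}\label{global}
Let $m\geq2$ be even, $\alpha\geq2$, $D\geq2\alpha$ and $n=m\alpha D-1$. Let $f$ be any maximal smoothing of type $(m,n)$. Then the arrangement of the ovals of $f$ is contained in an M-curve of degree $mD$ in weak maximal position.
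\end{lem}

\begin{proof}
We perturb $m$ times a curve $Y$ of degree $D$, keeping a cusp of type $(m,n)$ at one point. We then replace the cusp by $f$. Four small parameters $\varepsilon,\theta,\eta,\tau$ are chosen in this order.

\medskip
a) {\it The base curve.} Simple Harnack curves exist for every Newton polygon \cite[Appendix]{M}. Take one for the triangle $(0,0)$, $(D,0)$, $(0,D-1)$, and let $Y(x,y,z)$ be its homogeneous equation, of degree $D$. We have
\begin{equation}\label{flex}
Y(x,1,z)=c_0x^D+zU(x,z),\qquad c_0\neq0,\quad U(0,0)\neq0 .
\end{equation}
So $Y=0$ is a smooth plane M-curve which meets the line $z=0$ only at $P=(0:1:0)$. One of its components $O$ contains $P$, the $D-1$ other points of the curve on $x=0$, and its $D$ points on $y=0$. These three groups of points lie on three disjoint arcs.

Choose a compact arc $L\subset O$ containing the three groups, with $P$ between the other two. Give it a coordinate $s$ such that $s(P)=0$ and the points on $y=0$ have $s>0$. Write $L_j$ for the half $s\leq0$ if $j$ is even, and for the half $s\geq0$ if $j$ is odd.

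The line $\ell_1=\{y=0\}$ meets $Y=0$ transversally in $D$ points of $L_1\setminus\{P\}$. The line $x=0$ is transverse to the curve at $P$. Moving it slightly, we get a line $\ell_0$ which meets $Y=0$ transversally in $D$ points of $L_0\setminus\{P\}$.

For $1\leq j\leq m$, let $B_j$ be a product of $j(D-\alpha)$ generic real linear forms, positive at $(0,1,0)$. Their lines are taken close to $\ell_0$ if $j$ is even, and close to $\ell_1$ if $j$ is odd. On $Y=0$, the form $B_j$ has exactly $jD(D-\alpha)$ zeros, all simple and all in $L_j\setminus\{P\}$. Put $B_0=1$.

We also fix three real lines close to $\ell_1$, in general position, whose pairwise intersections are not on $Y=0$. We choose them so that they meet $Y=0$ away from the zeros of the $B_j$. They will be the coordinate axes at the end.

Consider the form of degree $mD$
\begin{equation}\label{F}
F=\sum_{j=0}^m\eta^j\varepsilon^{j^2}z^{j\alpha}B_jY^{m-j}+\eta^m\theta\,z^{m\alpha-1}x^{D-1}y^{e},
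\end{equation}
where $e=m(D-\alpha)-D+2>0$, $\varepsilon>0$, $\eta>0$ and $\theta\neq0$.

\medskip
b) {\it Ovals along $L$.} Lift $L$ to the unit sphere through $(0,1,0)$, and use $s$ and $w=Y$ as coordinates near it. Let $\zeta(s)$, $b_j(s)$ and $\psi(s)$ be the restrictions to $L$ of $z$, $B_j$ and $x^{D-1}y^e/z$. The function $\zeta$ vanishes only at $0$. By (\ref{flex}), $\psi$ has a simple pole at $0$ and no other pole. Substitute $w=\eta\,\zeta(s)^{\alpha}W$. As $\eta\to0$, the function $F/(\eta^m\zeta^{m\alpha})$ tends to
\begin{equation}\label{Phi}
\Phi(s,W)+\theta\psi(s),\qquad \Phi(s,W)=\sum_{i=0}^m\varepsilon^{i^2}b_i(s)W^{m-i},
\end{equation}
uniformly on compact sets on which $s\neq0$.

Fix $j$ with $1\leq j\leq m-1$. The zeros of $b_j$ and the point $0$ bound $jD(D-\alpha)$ consecutive intervals in $L_j$. Let $I$ be one of them, and $\beta$ the sign of $b_j$ inside $I$. The functions $b_{j-1}$ and $b_{j+1}$ are positive on all of $L_j$. Consider the rectangle
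\[ R=\{(s,W):\ s\in I,\quad W=-\beta\varepsilon^{2t},\quad j-1\leq t\leq j+1\}. \]
On $R$, the term of index $i$ of $\Phi$ has absolute value $|b_i(s)|\,\varepsilon^{(i-t)^2}$, up to a factor independent of $i$. The terms of indices $j\pm1$ both have the sign $\kappa=(-\beta)^{m-j-1}$. The term of index $j$ has the sign $-\kappa$. For small $\varepsilon$ it follows that:
\begin{itemize}
\item $\Phi$ has sign $\kappa$ on the sides $t=j\pm1$;
\item $\Phi$ has sign $\kappa$ on a side lying over a zero of $b_j$, because there all the other terms are $O(\varepsilon)$ times the larger of the terms $j\pm1$;
\item $\Phi$ has sign $-\kappa$ at the point $t=j$ over the middle of $I$.
\end{itemize}

If $0$ is an end of $I$, the fourth side is still missing. In that case $\beta=1$ and $\kappa=(-1)^{j+1}$, which is the sign of $s$ on $I$. Choose the sign of $\theta$ so that $\theta\psi(s)$ has the sign of $s$ near $0$. For small $|\theta|$, adding $\theta\psi$ preserves all the signs listed above, since it has the right sign near $0$ and is small elsewhere. As $|\psi(s)|\to\infty$ when $s\to0$, we can replace the end $0$ of $I$ by a nearby point of $I$ over which $\Phi+\theta\psi$ has sign $\kappa$ on the whole side.

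Our rectangles now avoid $s=0$, and their interiors are pairwise disjoint. For small $\eta$ they give discs in $\R P^2\setminus\{P\}$. The form $F$ has a constant sign on the boundary of each disc, and takes the opposite sign inside. So every smooth curve close to $F=0$ has an oval in each disc. This gives
\begin{equation}\label{n1}
\sum_{j=1}^{m-1}jD(D-\alpha)=\frac{m(m-1)}2\,D(D-\alpha)
\end{equation}
ovals.

\medskip
c) {\it Ovals near the other components.} The $g(D)$ components of $Y=0$ other than $O$ are ovals in the chart $z=1$, and no $B_j$ vanishes on them. Near such an oval put $Y=\eta W$. Then $\eta^{-m}F$ tends, with its derivatives, to an expression of the form (\ref{Phi}), where now $\psi$ is bounded and no $b_i$ vanishes. For small $\varepsilon$, the polynomial $\Phi(s,\cdot)$ has $m$ simple real roots
\[ W=-\varepsilon^{2i-1}\,\frac{b_i(s)}{b_{i-1}(s)}\,(1+o(1)),\qquad 1\leq i\leq m, \]
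uniformly in $s$. So, for small $\theta$ and $\eta$, the curve $F=0$ has $m$ non-singular ovals near the given one. This gives
\begin{equation}\label{n2}
m\,g(D)
\end{equation}
more ovals.

The same computation applies on each of the three lines fixed in a), near each of its $D$ points on $Y=0$. Hence each of these lines meets $F=0$ in $mD$ distinct real points.

\medskip
d) {\it Ovals near $P$.} Now $\varepsilon$, $\theta$ and $\eta$ are fixed. In the chart $y=1$, the functions $x$ and $w=Y$ are analytic coordinates at $P$. Give them the weights $m$ and $n$. Since $n>mD$, formula (\ref{flex}) shows that $z=c_1x^D$ up to terms of higher weight, with $c_1\neq0$.

The term of index $j$ of the sum in (\ref{F}) thus has weight
\[ j\alpha mD+(m-j)n=mn+j, \]
and the last term of (\ref{F}) has weight $m\big((m\alpha-1)D+D-1\big)=mn$. Therefore
\[ F=w^m+c_2x^n+\text{terms of weight}>mn,\qquad c_2\neq0 . \]

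We may multiply $f$ by a constant, rescale $x$, and translate $w$ by a polynomial in $x$ of degree less than $n/m$. None of this changes the arrangement of its ovals. As $n$ is odd, we can therefore assume that
\[ f=w^m+c_2x^n+\sum_{j=2}^m\ \sum_{0\leq mi<jn}f_{ij}\,x^iw^{m-j}. \]
For each pair $(i,j)$ in this sum, write $i=aD+b$ with $0\leq b<D$. Since $i<j\alpha D$, we have $a<j\alpha$. Since $j\geq2$ and $D\geq2\alpha$, we get $a+b<j\alpha+D\leq jD$. Hence
\[ M_{ij}=c_1^{-a}\,z^a\,x^b\,y^{jD-a-b}\,Y^{m-j} \]
is a form of degree $mD$. At $P$ it equals $x^iw^{m-j}$ up to terms of higher weight. Set
\[ F_\tau=F+\sum f_{ij}\,\tau^{jn-mi}M_{ij},\qquad \tau>0. \]
As $\tau\to0$, we have $F_\tau\to F$, so the conclusions of b) and c) persist. In the coordinates $(x,w)$ we also have
\[ \tau^{-mn}F_\tau(\tau^mx,\tau^nw)\longrightarrow f(x,w), \]
uniformly on compact subsets of $\C^2$. For small $\tau$, the curve $F_\tau=0$ therefore has
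\begin{equation}\label{n3}
\delta=\frac{(m-1)(m\alpha D-2)}2
\end{equation}
ovals arranged like those of $f$. They lie in a neighbourhood of $P$ which avoids the discs of b) and the ovals of c).

Moreover, $f$ takes both signs on a large circle enclosing its ovals, because $n$ is odd. So $F_\tau$ changes sign on the rescaled circle, which meets none of the ovals found so far. This gives one more component.

\medskip
e) {\it Conclusion.} Let $A$ be a smooth real curve close to $F_\tau=0$. The sum of (\ref{n1}), (\ref{n2}) and (\ref{n3}) is
\[ \frac{m(m-1)D^2+m(D-1)(D-2)-2(m-1)}2=g(mD). \]
With the last component of d), $\R A$ has $g(mD)+1$ components, so $A$ is an M-curve. It contains the arrangement of $f$ by d). By c), it is in weak maximal position with respect to the three lines fixed in a).
\end{proof}

\begin{rem}
Theorem \ref{main} prescribes a subset of the ovals, not the whole real scheme. It cannot do more, since the full scheme of an M-curve of even degree is subject to the Gudkov--Rokhlin congruence. Its two bounds have the same order when $h$ is bounded, and differ in general by $(\log\log h)^{3/2}$. This factor comes only from the coprimality conditions in Proposition \ref{local}, and we have not been able to remove it. We also do not know whether Corollary \ref{cor}.2 holds with a constant independent of $h$.
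\end{rem}

\end{document}
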